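\documentclass{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\providecommand{\set}[1]{\left\{ #1 \right\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The recursion for multizeta values]{A short proof of the recursion for
multizeta values in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\F_q[t]$, a product $\zeta(a)\zeta(b)$ of Carlitz zeta values expands
into Thakur's multizeta values with coefficients in $\F_p$. Lara Rodr\'iguez
proved that these expansions obey an explicit recursion in $b$. We obtain his
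theorem, for every $q$, by one substitution in a finite geometric series. Two
backward steps of the recursion then give the known closed formula for the
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Multizeta values for function fields are due to Thakur
\cite[Section~5.10]{Tha04}; background can be found in \cite{Tha04, Tha09}. He
showed in \cite{Tha10} that $\zeta(a)\zeta(b)$ is an $\F_p$-linear combination
of multizeta values, and that the combination is determined by an identity
among power sums of monic linear polynomials.

A recursion in $b$ for this combination was conjectured by Thakur \cite{Tha09}
for $q=2$ and by Lara Rodr\'iguez \cite{Lar10} in general. The main theorem of
\cite{Lar11} (Theorem~5.13; we use the numbering of the arXiv version)
establishes it, and gives its length, the terms added at each step, and their
number. The proof there expands an auxiliary polynomial built from a power
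sum, with the help of a closed form for that power sum. Later, Chen
\cite{Che15} used a partial fraction decomposition to write each coefficient
as a signed sum of two binomial coefficients. Her formula has become the
standard tool. Together with congruences for binomial coefficients it implies
the recursion, and Harada \cite{Har17} treated other conjectures of
\cite{Lar10} by that method.

In this paper we prove the full statement of \cite[Theorem~5.13]{Lar11}
directly (Theorem~\ref{main}). The recursion turns out to be the expansion of
the polynomial
\begin{align*}
\frac{1-x^{(q-1)p^m}}{(1-x)^a},\qquad a\le p^m,
\end{align*}
evaluated at $x=\theta/n$ and summed over $\theta\in\F_q^*$ and monic linear
$n$. No formula for the power sums or for their products is needed. In
Section~\ref{closed} we run the recursion backwards and recover the symmetric
closed formula of \cite{Lar11} and Chen's formula. All the statements are
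known; the contribution is the argument. The paper is self-contained.

\section{Notation}

\begin{tabular}{ll}
$\Z_+$ & the set of integers $\ge 1$\\
$\F_q$ & the field with $q$ elements, of characteristic $p$\\
$A$ & $\F_q[t]$\\
$A_{d^+}$ & the set of monic polynomials of degree $d$ in $A$\\
`even' & divisible by $q-1$
\end{tabular}

\medskip
We use the standard fact that, for $k\in\Z$,
\begin{align}\label{orth}
\sum_{\theta\in\F_q^*}\theta^k=
\begin{cases}
-1 & \text{if $k$ is `even',}\\
0 & \text{otherwise.}
\end{cases}
\end{align}

\section{Multizeta values}

The power sums are $S_d(k)=\sum_{n\in A_{d^+}}n^{-k}$, where $d\ge0$ and
$k\in\Z$. For $k,l\in\Z_+$, let $S_d(k,l)=S_d(k)\sum_{0\le e<d}S_e(l)$; thus
$S_1(k,l)=S_1(k)$. The zeta values of Carlitz and the depth two multizeta
values of Thakur are the elements
\begin{align*}
\zeta(k)=\sum_{d\ge0}S_d(k),\qquad \zeta(k,l)=\sum_{d\ge0}S_d(k,l)
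\end{align*}
of $\F_q((1/t))$.

\section{Relations between power sums}\label{relations}

For $a,b\in\Z$, let $\Delta_d(a,b)=S_d(a)S_d(b)-S_d(a+b)$, and abbreviate
$\Delta_1$ to $\Delta$. This is a sum over ordered pairs of distinct elements
of $A_{d^+}$. When $d=1$, the two members of a pair differ by a nonzero
constant, so
\begin{align}\label{pairs}
\Delta(a,b)=\sum_{n\in A_{1^+}}\ \sum_{\theta\in\F_q^*}
\frac{1}{(n-\theta)^a\,n^b}.
\end{align}

\begin{definition}
For $a,b\in\Z_+$, let $S(a,b)$ be the finite set of pairs
$(f,k)\in\F_p^*\times\Z_+$, with distinct $k$'s, for which
\begin{align}\label{expansion}
\Delta(a,b)=\sum_{(f,k)\in S(a,b)}f\,S_1(k).
\end{align}
\end{definition}

That such a set exists is \cite[Theorem~1]{Tha10}. It is also a consequence of
Theorem~\ref{closedthm} below, whose proof uses only \eqref{orth} and
\eqref{pairs}.

At $t=0$, the function $S_1(k)$ has a pole of order exactly $k$. Hence
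$S(a,b)$ is unique, and its largest $k$, if any, is the order of the pole of
$\Delta(a,b)$. Since $n$ and $n-\theta$ cannot both vanish at $t=0$,
\eqref{pairs} shows that
\begin{align}\label{bound}
k\le\max\set{a,b}<a+b\qquad\text{for all }(f,k)\in S(a,b).
\end{align}

\section{Main result}

We keep the symbols of \cite{Lar11}.

\begin{definition}\label{defs}
Given $a\in\Z_+$, let $m\ge0$ be minimal with $a\le p^m$.
\begin{enumerate}
\item Let $r_a=(q-1)p^m$ and $\phi(l)=r_a-a-l(q-1)$.
\item For $0\le j\le p^m-a$, let $f_{a,j}=(-1)^j\binom{p^m-a}{j}\in\F_p$, the
coefficient of $x^j$ in $(1-x)^{p^m-a}$.
\item As $p^m$ is prime to $q-1$, exactly one $i\in\set{0,\dotsc,q-2}$ makes
$j+ip^m$ `even'. Call it $i_j$, and let $l_j=(j+i_jp^m)/(q-1)$.
\item Let $t_a=\prod_{c=0}^{p-2}(p-c)^{\mu_c}$, where $\mu_c$ counts the base
$p$ digits of $a-1$ that equal $c$. (The integer $0$ has no digits, so
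$t_1=1$.)
\end{enumerate}
\end{definition}

\begin{theorem}[Lara Rodr\'iguez]\label{main}
For every $q$ and all $a,b\in\Z_+$,
\begin{align}\label{recursion}
\Delta(a,b+r_a)-\Delta(a,b)=\sum_{j=0}^{p^m-a}f_{a,j}\,S_1(a+b+j+i_jp^m).
\end{align}
Moreover, $S(a,b+r_a)$ is the disjoint union of $S(a,b)$ and
\begin{align*}
T(a,b+r_a)
&=\set{(f_{a,j},\,a+b+j+i_jp^m)\mid 0\le j\le p^m-a,\ f_{a,j}\ne0}\\
&=\set{(f_{a,j},\,b+r_a-\phi(l_j))\mid 0\le j\le p^m-a,\ f_{a,j}\ne0},
\end{align*}
and $T(a,b+r_a)$ has $t_a$ elements.
\end{theorem}

\begin{proof}
Write $P=p^m$ and $r=r_a$. Since $(1-x)^P=1-x^P$ in characteristic $p$,
\begin{align}\label{geometric}
\frac{1-x^r}{(1-x)^a}
=(1-x)^{P-a}\,\frac{1-x^{(q-1)P}}{1-x^P}
=\sum_{j=0}^{P-a}\sum_{i=0}^{q-2}f_{a,j}\,x^{j+iP}.
\end{align}
Take $x=\theta/n$, with $\theta\in\F_q^*$ and $n\in A_{1^+}$. Then
$x^r=n^{-r}$, so multiplying \eqref{geometric} by $-n^{-a-b}$ gives
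\begin{align*}
\frac{1}{(n-\theta)^a\,n^{b+r}}-\frac{1}{(n-\theta)^a\,n^{b}}
=-\sum_{j=0}^{P-a}\sum_{i=0}^{q-2}
\frac{f_{a,j}\,\theta^{\,j+iP}}{n^{a+b+j+iP}}.
\end{align*}
Sum over $\theta$ and $n$. By \eqref{pairs}, the left side becomes
$\Delta(a,b+r)-\Delta(a,b)$. On the right, \eqref{orth} keeps only $i=i_j$ and
cancels the sign. This proves \eqref{recursion}.

The indices $a+b+j+i_jP$ are distinct modulo $P$. They are at least $a+b$, so
by \eqref{bound} none of them occurs in $S(a,b)$. Adding \eqref{recursion} to
\eqref{expansion} therefore gives the disjoint union. The two descriptions of
$T(a,b+r)$ agree by the definitions of $\phi$ and $l_j$.

The size of $T(a,b+r)$ is thus the number of nonzero terms of $(1-x)^{P-a}$.
By the minimality of $m$, the integer $a-1$ has exactly $m$ digits
$c_0,\dotsc,c_{m-1}$ in base $p$. As $P-a=(P-1)-(a-1)$,
\begin{align*}
(1-x)^{P-a}=\prod_{\nu=0}^{m-1}\bigl(1-x^{p^\nu}\bigr)^{p-1-c_\nu}.
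\end{align*}
The $\nu$-th factor has $p-c_\nu$ nonzero terms, its exponent being less than
$p$. By uniqueness of base $p$ expansions, different choices of terms give
different powers of $x$. So the product has $\prod_\nu(p-c_\nu)=t_a$ nonzero
terms.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The sum over pairs \eqref{pairs}, the Frobenius map and \eqref{orth} are
all used in \cite{Lar11}, and the final count is Fine's \cite{Fin47}. What
changes here is that the subtraction is made in each term of \eqref{pairs},
before any summation. This removes the polynomial $g_n$ of
\cite[Proposition~5.10]{Lar11}, its expansion, the closed form for $S_1(a)$,
and the calculation that leads from $g_n$ back to $\Delta$.

\item To reach Theorem~\ref{main} through Chen's formula \eqref{chen}, one
must first prove that formula. One then has to show that both of its binomial
terms are unchanged modulo $p$ when $b$ and $j$ grow by $r_a$, and to identify
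the new coefficients with the $f_{a,j}$. The substitution in \eqref{geometric}
replaces all three steps.
\end{enumerate}
\end{remark}

\begin{example}
Let $q=5$ and $a=2$, so that $r_2=20$ and $t_2=4$. We have
$(1-x)^3=1+2x+3x^2+4x^3$, and $j+5i_j=0,16,12,8$ for $j=0,1,2,3$. Hence
\begin{align*}
S(2,30)=S(2,10)\cup\set{(1,12),(2,28),(3,24),(4,20)}.
\end{align*}
Theorem~\ref{closedthm} gives $S(2,10)=\set{(2,8),(3,4)}$. These six pairs are
the ones found by computation in \cite[Example~1.3]{Lar10}.
\end{example}

\section{Closed formulas}\label{closed}

Formula \eqref{pairs} holds for all integers $a$ and $b$, and it shows that
$\Delta(a,b)\in A$ when $a,b\le0$. We can reach that range by one backward
step in each variable, using the same termwise subtraction as before. This
yields all the sets $S(a,b)$, in particular the initial values of the
recursion.

\begin{definition}
For $c\in\Z_+$ and $k\ge0$, let
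$\gamma_{c,k}=(-1)^{c-1}\binom{c+k-1}{c-1}\in\F_p$ if $c+k$ is `even', and
$\gamma_{c,k}=0$ otherwise.
\end{definition}

By the binomial series and \eqref{orth},
\begin{align}\label{gamma}
\sum_{\theta\in\F_q^*}\frac{1}{(x-\theta)^c}=\sum_{k\ge0}\gamma_{c,k}\,x^k
\qquad\text{in }\F_q[[x]].
\end{align}

\begin{theorem}[Lara Rodr\'iguez, Chen]\label{closedthm}
For every $q$ and all $a,b\in\Z_+$,
\begin{align}\label{closedeq}
\Delta(a,b)=\sum_{k=0}^{b-1}\gamma_{a,k}\,S_1(b-k)
+\sum_{k=0}^{a-1}\gamma_{b,k}\,S_1(a-k).
\end{align}
\end{theorem}

\begin{proof}
Now let $P$ be any power of $p$ with $P\ge\max\set{a,b}$, and let $r=(q-1)P$.
For an integer $c\le P$, put
\begin{align*}
h_c(x)=\sum_{\theta\in\F_q^*}\frac{1-x^r}{(x-\theta)^c}.
\end{align*}
This is a polynomial, because $1-x^r=(1-x^{q-1})^P$. By \eqref{pairs}, for
every integer $e$ we have
$\Delta(c,e)-\Delta(c,e-r)=\sum_{n\in A_{1^+}}h_c(n)/n^e$. Use this with
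$(c,e)=(a,b)$ and with $(c,e)=(b-r,a)$. Since $\Delta$ is symmetric,
\begin{align*}
\Delta(a,b)=\sum_{n\in A_{1^+}}\frac{h_a(n)}{n^b}
+\sum_{n\in A_{1^+}}\frac{h_{b-r}(n)}{n^a}+\Delta(b-r,a-r).
\end{align*}
The last term lies in $A$. So do the contributions of the monomials of degree
$\ge b$ in $h_a$ and of degree $\ge a$ in $h_{b-r}$. The other monomials have
degree less than $P$. Modulo $x^P$ we have $1-x^r\equiv1$ and
$(x-\theta)^r=(x^P-\theta^P)^{q-1}\equiv1$, so by \eqref{gamma}
\begin{align*}
h_a\equiv\sum_k\gamma_{a,k}x^k,\qquad
h_{b-r}\equiv\sum_k\gamma_{b,k}x^k \pmod{x^P}.
\end{align*}
Hence the two sides of \eqref{closedeq} differ by a polynomial in $t$. Both
vanish at $t=\infty$, so they are equal.
\end{proof}

\begin{remark}
In \cite[Theorem~7.1]{Lar11}, $P$ is the least power of $p$ with $P\ge a+b$,
and the coefficient of $S_1(b-k)$ in the first sum is given as the coefficient
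of $t^{a+k}$ in
\begin{align*}
-(t^{q-1}-1)^{P-a}\sum_{\theta\in\F_q^*}\bigl((t+\theta)^{q-1}-1\bigr)^a.
\end{align*}
As $(t+\theta)^{q-1}-1=t(t^{q-1}-1)/(t+\theta)$, this polynomial is
$t^ah_a(t)$, and the coefficient is $\gamma_{a,k}$. So \eqref{closedeq} is the
formula of that theorem.
\end{remark}

Finally, we pass to zeta values. The argument is Thakur's
\cite[Theorem~2]{Tha10} and is included for completeness.

\begin{corollary}
For all $a,b\in\Z_+$ and $d\ge0$,
\begin{align}
\Delta_d(a,b)&=\sum_{(f,k)\in S(a,b)}f\,S_d(k,a+b-k)\label{lift}\\
&=\sum_{\substack{0<j<a+b\\ q-1\mid j}}
\left((-1)^{a-1}\tbinom{j-1}{a-1}+(-1)^{b-1}\tbinom{j-1}{b-1}\right)
S_d(a+b-j,j).\label{chen}
\end{align}
Consequently,
\begin{align*}
\zeta(a)\zeta(b)=\zeta(a+b)+\zeta(a,b)+\zeta(b,a)
+\sum_{(f,k)\in S(a,b)}f\,\zeta(k,a+b-k).
\end{align*}
\end{corollary}

\begin{proof}
Both sides of \eqref{lift} are zero if $d=0$. Otherwise, let $v\in A_{d^+}$
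and let $u$ be monic of degree less than $d$. In \eqref{expansion}, replace
$t$ by the nonconstant function $v/u$ and divide by $u^{a+b}$. By
\eqref{pairs}, the result is
\begin{align*}
\sum_{n\in v+\F_qu}\ \sum_{\theta\in\F_q^*}\frac{1}{(n-\theta u)^a\,n^b}
=\sum_{(f,k)\in S(a,b)}f\sum_{n\in v+\F_qu}\frac{1}{n^k\,u^{a+b-k}}.
\end{align*}
Sum over the cosets $v+\F_qu$ that partition $A_{d^+}$, and then over $u$.
Each nonzero polynomial of degree less than $d$ is $\theta u$ in exactly one
way, so we get \eqref{lift}. Formula \eqref{chen} follows on putting $j=a+k$
in the first sum of \eqref{closedeq} and $j=b+k$ in the second. For the last
assertion, sum \eqref{lift} over $d$ and note that
$\sum_d\Delta_d(a,b)=\zeta(a)\zeta(b)-\zeta(a,b)-\zeta(b,a)-\zeta(a+b)$.
\end{proof}

\begin{thebibliography}{Che15}

\bibitem[Che15]{Che15}
H.-J. Chen, \emph{On shuffle of double zeta values over $\F_q[t]$},
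J. Number Theory \textbf{148} (2015), 153--163.

\bibitem[Fin47]{Fin47}
N. J. Fine, \emph{Binomial coefficients modulo a prime},
Amer. Math. Monthly \textbf{54} (1947), 589--592.

\bibitem[Har17]{Har17}
R. Harada, \emph{On Lara Rodr\'iguez' full conjecture for double zeta values
in function fields}, arXiv:1701.04552.

\bibitem[Lar10]{Lar10}
J. A. Lara Rodr\'iguez, \emph{Some conjectures and results about multizeta
values for $\F_q[t]$}, J. Number Theory \textbf{130} (2010), 1013--1023;
arXiv:1108.4722.

\bibitem[Lar11]{Lar11}
J. A. Lara Rodr\'iguez, \emph{Relations between multizeta values in
characteristic $p$}, J. Number Theory \textbf{131} (2011), 2081--2099;
arXiv:1108.4725.

\bibitem[Tha04]{Tha04}
D. S. Thakur, \emph{Function Field Arithmetic}, World Scientific, 2004.

\bibitem[Tha09]{Tha09}
D. S. Thakur, \emph{Relations between multizeta values for $\F_q[t]$},
Int. Math. Res. Not. (2009), no.~12, 2318--2346.

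\bibitem[Tha10]{Tha10}
D. S. Thakur, \emph{Shuffle relations for function field multizeta values},
Int. Math. Res. Not. (2010), no.~11, 1973--1980.

\end{thebibliography}

\end{document}
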